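# Evolutionary semigroups without linearity or convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kunze and Kupper represent every linear evolutionary semigroup as the shift followed by one expectation operator on path space. Criens and Kupper developed a convex counterpart. We prove the representation for all monotone evolutionary semigroups that are continuous under bounded pointwise convergence. In this generality σ-additivity must be replaced, and we use the requirement that the operator closes bounded martingales. At most one operator has this property. It exists for convex, concave and game-type semigroups and for a large class of nonconvex BSDEs, but not always. It recovers the known linear and convex operators. The proof uses Borel determinacy in place of convex duality.

## 1. Introduction

### Known results

The main theorem of Denk, Kunze and Kupper [DKK, Theorem 4.5] concerns semigroups $T$ of Markov kernel operators acting on functions of the past. It states that $T(t)\Theta_{-t}=I$ for all $t\ge0$ if and only if $T(t)=\mathbb E\Theta_t$ for a homogeneous expectation operator $\mathbb E$. Here $\Theta_t$ is the shift. This is an extension theorem: $T$ sees only finite horizons, while $\mathbb E$ evaluates every bounded Borel function of the infinite path. The linear theory is continued in [DKK2].

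Criens and Kupper [CK] give a one-to-one correspondence between homogeneous convex expectations, penalty functions, and convex semigroups acting on functions of the whole path. Evolutionary semigroups appear there as restrictions. Their proofs, like those of the continuous Kolmogorov-type extension theorems in [DKN], rest on convex duality. Without convexity, Peng [P] constructs expectations on cylinder functions and their completions.

We start from the semigroup alone, drop convexity, and reach all bounded Borel functions.

### Setting

Let $\Omega$ be a path space in the sense of [DKK, Definition 2.1], for example $C(\mathbb R;\mathsf X)$ or $D(\mathbb R;\mathsf X)$ with $\mathsf X$ Polish. Put $\vartheta_t\omega=\omega(t+\cdot)$, $\Theta_tF=F\circ\vartheta_t$ and $\mathcal F_t=\sigma(\omega(s):s<t)$. Let $H$ be the space of bounded Borel functions and $H_t$ the subspace of $\mathcal F_t$-measurable ones. Let $[\omega]_t$ be the set of paths that agree with $\omega$ before time $t$.

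We use the following facts from [DKK, Section 2].

- The $\mathcal F_t$ are countably generated, have atoms $[\omega]_t$, and generate the Borel σ-algebra. Moreover $\Theta_aH_t=H_{t+a}$.
- A function in $H$ lies in $H_t$ if and only if it is constant on each $[\omega]_t$.
- There is a jointly Borel stopping map $(t,\omega)\mapsto\tau^t\omega\in[\omega]_t$. It depends on $\omega$ only through $[\omega]_t$, and $\vartheta_a\tau^{t+a}=\tau^t\vartheta_a$.

Some statements need a gluing property:

**(G)** Every decreasing sequence of atoms $[\omega_k]_{r_k}$ with $r_k\to\infty$ has nonempty intersection.

It holds for continuous and for càdlàg paths. It is not listed in [DKK], but it cannot be omitted even in the linear theorem (Example 5).

A *monotone semigroup* is a semigroup of monotone maps $T(t):H_0\to H_0$, with $T(0)=I$, that are *bp-continuous*, meaning continuous along bounded pointwise convergent sequences. The linear ones are exactly the semigroups of positive kernel operators.

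We call $T$ *evolutionary* if $T(t)$ preserves constants and $T(t)F(\omega)$ depends only on the restriction of $\Theta_tF$ to $[\omega]_0$. This implies $T(t)\Theta_{-t}=I$ on $H_0$. For linear, convex or concave $T$ the two conditions are equivalent (Lemma 1). We call $T$ *cash-additive* if $T(t)(F+c)=T(t)F+c$ for constants $c$.

A σ-ideal in a σ-algebra is *ccc* if every disjoint family of measurable sets outside it is countable. Let $H_0^u$ consist of the bounded functions that, for every ccc σ-ideal of $\mathcal F_0$, agree with an element of $H_0$ outside a set in the ideal. Such functions are universally measurable. An evolutionary $T(t)$ extends canonically to them (Section 3).

An *expectation operator* is a monotone, constant-preserving map $\mathbb E:H\to H_0^u$ such that $\mathbb EF(\omega)$ depends only on $F|_{[\omega]_0}$. It *represents* $T$ if $T(t)=\mathbb E\Theta_t$ on $H_0$. It is then *homogeneous* if $\mathbb E\Theta_t=T(t)\mathbb E$ on $H$ for all $t\geq 0$. This is the identity $\mathbb E\Theta_t=\mathbb E\Theta_t\mathbb E$ of [DKK].

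For evolutionary $T$, define the finite-horizon conditional expectations
$$Q_sG=\Theta_sT(t-s)\Theta_{-t}G\qquad(G\in H_t,\ s\le t).$$
A *martingale* is a uniformly bounded family $M_t\in H_t$, $t\ge0$, with $Q_sM_t=M_s$ everywhere for $s\le t$. A monotone map $\mathbb E:H\to\mathbb R^\Omega$ is **regular** if
$$\mathbb E\big(\liminf_n M_{t_n}\big)=M_0=\mathbb E\big(\limsup_nM_{t_n}\big)$$
for every martingale $M$ and every sequence $t_n\to\infty$. For a kernel operator representing $T$, this is Doob's convergence theorem. Regularity replaces continuity from above or below, both of which can be impossible (Example 2).

### Results

**Theorem A.** Let $T$ be a monotone semigroup.

1. $T$ is evolutionary if and only if it is represented by a homogeneous expectation operator. This operator can be chosen with values in $H_0$.

Now let $T$ be evolutionary.

2. There is at most one regular map $\mathbb E$. It exists if and only if, for all martingales $N,M$ and all sequences $s_n,t_n\to\infty$,
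$$\liminf_n N_{s_n}\le\limsup_nM_{t_n}\ \text{ on }\Omega\quad\Longrightarrow\quad N_0\le M_0.\tag{MP}$$
In that case $\mathbb E$ is a homogeneous expectation operator representing $T$, and
$$\mathbb EF=\sup\{N_0:\limsup_nN_n\le F\}=\inf\{M_0:\liminf_nM_n\ge F\},\tag{1}$$
where $N,M$ range over martingales with values in $[\inf F,\sup F]$.

3. Assume (G). Then (MP) holds if $T$ is cash-additive and for every $r>0$ there is a continuous injection $\psi:[-r,r]\to\mathbb R$ with
$$T(t)\big(F+\varepsilon\psi(F)\big)\ge T(t)F+\varepsilon\psi\big(T(t)F\big)\qquad(t\ge0,\ \|F\|_\infty\le r,\ 0\le\varepsilon\le1).\tag{J}$$
In particular, (MP) holds if $T$ is convex, or concave, or cash-additive and positively homogeneous.

4. If (G) holds and $T$ is linear, then the regular map is the unique Markov kernel operator representing $T$.

Part 1 is elementary, and the operator constructed there is not canonical. Parts 2 and 3 are the main new statements. Part 4 derives the representation of [DKK] from them.

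The key step is the following discrete-time theorem. It needs neither convexity nor cash-additivity.

**Theorem B.** Let $\mathcal F_0\subset\mathcal F_1\subset\cdots$ be countably generated σ-algebras on any set $\Omega$, with atoms $[\omega]_n$ and spaces $H_n$ of bounded measurable functions. Let $Q_n:H_{n+1}\to H_n$ be monotone, bp-continuous, constant-preserving and *local*, meaning that $Q_nG(\omega)$ depends only on $G|_{[\omega]_n}$. Let $F:\Omega\to[a,b]$ be $\bigvee_n\mathcal F_n$-measurable, and let $\mathcal I$ be a ccc σ-ideal of $\mathcal F_0$.

Then there are $[a,b]$-valued martingales $N^i,M^i$, $i\in\mathbb N$, such that
$$\limsup_nN^i_n\le F\le\limsup_nM_n^i\quad\text{everywhere},$$
and $\inf_iM_0^i\le\sup_iN^i_0$ outside a set in $\mathcal I$.

The proof adapts Martin's auxiliary game for Blackwell games [M2]; see also [MS, FS]. To keep the martingales measurable on an uncountable space, our players choose non-null sets instead of points, in the spirit of the Banach–Mazur game. Formula (1) is a version of Perron's method and of the game-theoretic upper expectation of Ville, Shafer and Vovk [SV].

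Semigroups with volatility uncertainty are not bp-continuous on Borel functions. Our last theorem covers them. Let $\hat H_t$ be the space of all bounded functions that are constant on each $[\omega]_t$. Let $\hat H\supset H$ be the space of bounded functions measurable for the σ-algebra generated by $\bigcup_t\hat H_t$. Put $m_tF(\omega)=\sup_{[\omega]_0}\Theta_tF$.

**Theorem C.** Assume (G). Let $T$ be a semigroup on a convex cone $\mathcal D\subset\hat H_0$ containing the constants, with
$$T(t)0=0,\qquad T(t)F-T(t)G\le m_t(F-G).\tag{2}$$
Suppose that $T$ is convex, or concave, or positively homogeneous.

1. $T$ extends to a semigroup $\hat T$ on $\hat H_0$ with the same properties. For each such extension there is exactly one map $\mathbb E:\hat H\to\hat H_0$ that is regular for $\hat T$. It is local and satisfies (1), $\hat T(t)=\mathbb E\Theta_t$ and $\mathbb E\Theta_t\mathbb E=\mathbb E\Theta_t$.
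2. Let $\Omega=C(\mathbb R;\mathsf X)$ and let $\mathcal E$ be a homogeneous convex expectation in the sense of [CK]. Take $T(t)=\mathcal E_0\Theta_t$ on the bounded upper semianalytic functions of the past. Then $\mathbb E=\mathcal E_0$ on $H$ for every such extension.

We do not claim that $\hat T$ is unique.

## 2. Finite horizons and the proof of Theorem A(1)

**Lemma 1.** A convex or concave monotone semigroup with $T(t)\Theta_{-t}=I$ on $H_0$ is evolutionary and cash-additive.

*Proof.* Passing to $F\mapsto-T(t)(-F)$ if necessary, assume convexity. Fix $t$ and $\omega$, and put $\Lambda(G)=T(t)\Theta_{-t}G(\omega)$ for $G\in H_t$. For $K\in H_0$ and $0<\lambda<1$,
$$\Lambda(\lambda G+K)\le\lambda\Lambda(G)+(1-\lambda)\Lambda\big(K/(1-\lambda)\big)=\lambda\Lambda(G)+K(\omega).$$
Let $\lambda\uparrow1$, and then apply the result to $(G+K,-K)$. This gives $\Lambda(G+K)=\Lambda(G)+K(\omega)$, and in particular cash-additivity.

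If $G=G'$ on $[\omega]_0$, then $|G-G'|\le c1_{\Omega\setminus[\omega]_0}$ for some $c$. Monotonicity now gives $\Lambda(G)=\Lambda(G')$. ∎

Let $T$ be evolutionary. Since $T(r)\Theta_{-r}=I$, the definition of $Q_sG$ does not depend on $t$. The maps $Q_s:H_t\to H_s$ are monotone, bp-continuous, constant-preserving and local. They satisfy
$$Q_rQ_s=Q_r\quad(r\le s),\qquad Q_{s+a}\Theta_a=\Theta_aQ_s.$$
A bounded sequence $M_n\in H_n$ with $Q_nM_{n+1}=M_n$ extends to a martingale by $M_t=Q_tM_n$, $n\ge t$.

*Proof of Theorem A(1).* A represented semigroup is clearly evolutionary. Conversely, let $T$ be evolutionary and $F\in H$. Put
$$F^t=\int_{t-1}^tF\circ\tau^u\,du\in H_t,\qquad V_s=\limsup_{t\to\infty}Q_sF^t.$$
The map $t\mapsto Q_sF^t(\omega)$ is continuous, so suprema over $t\ge n$ can be taken over the rationals. Hence $V_s\in H_s$.

For $r\le s$ we have $\sup_{t\ge n}Q_rF^t\le Q_r\sup_{t\ge n}Q_sF^t$, so $V_r\le Q_rV_s$. Therefore $Q_rV_s$ increases with $s\geq r$. Its limit $W_r(F)\in H_r$ satisfies $Q_0W_a(F)=W_0(F)$ for $a\ge0$.

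Put $\mathbb EF=W_0(F)$. Each step of the construction preserves monotonicity and locality. If $F\in H_{t_0}$, then $F^t=F$ for large $t$, so $\mathbb EF=Q_0F$. Thus $\mathbb E$ is an expectation operator representing $T$.

Finally, $(\Theta_aF)^{t+a}=\Theta_aF^t$ gives $W_a(\Theta_aF)=\Theta_a\mathbb EF$. Applying $Q_0$ yields $\mathbb E\Theta_aF=T(a)\mathbb EF$. ∎

## 3. Null sets

Given a σ-ideal, "a.e." means outside one of its members, and measurable sets not in it are called *positive*. We use a standard property of ccc σ-ideals:

**(E)** Every family of measurable sets has a countable subfamily whose union contains each member a.e.

Otherwise transfinite recursion would produce $\omega_1$ disjoint positive sets. Applying (E) to rational level sets, every bounded family of measurable functions has a countable subfamily whose supremum dominates each member a.e. The same holds for infima.

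For each $\omega$, the ideal $\mathcal I_\omega$ of measurable sets not containing $\omega$ is ccc.

Consider one map $Q=Q_s:H_t\to H_s$, from Section 2 or from Theorem B. Call $A\in\mathcal F_t$ *null at* $\omega$ if $QG(\omega)=QG'(\omega)$ whenever $G,G'\in H_t$ agree off $A$. Put
$$p(A)=\{\omega: A\text{ is not null at }\omega\}.$$

**Lemma 2.** We have $p(A)\in\mathcal F_s$, and $p(A)=A$ for $A\in\mathcal F_s$. The map $p$ commutes with countable unions. If $\mathcal I$ is a ccc σ-ideal of $\mathcal F_s$, then $\mathcal I'=\{A:p(A)\in\mathcal I\}$ is a ccc σ-ideal of $\mathcal F_t$.

*Proof.* The sets null at $\omega$ form a σ-ideal: change a function on one null set at a time and use bp-continuity. This gives the claim on unions. Locality gives $p(A)=A$ for $A\in\mathcal F_s$.

Let $(G_j)$ list the rational-valued simple functions over a countable algebra generating $\mathcal F_t$. Suppose that $Q(G+1_A)(\omega)=QG(\omega)$ for every $G=G_j$. This identity is preserved under bounded pointwise limits, so it holds for all $G\in H_t$. Iterating gives $Q(G\pm k1_A)(\omega)=QG(\omega)$ for all $k\in\mathbb N$. By monotonicity, $A$ is null at $\omega$. Hence
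$$p(A)=\bigcup_{j,k}P_{jk}(A),\qquad P_{jk}(A)=\{Q(G_j+1_A)-QG_j>1/k\}\in\mathcal F_s.$$

Suppose that $A_\alpha\notin\mathcal I'$, $\alpha<\omega_1$, are disjoint. After passing to an uncountable subfamily, there are $j,k$ such that all $P_\alpha=P_{jk}(A_\alpha)$ are positive. Along any sequence of distinct indices, $1_{A_\alpha}\to0$ pointwise. So by bp-continuity each point lies in only finitely many $P_\alpha$.

By (E), choose countable sets $J_\beta\subset[\beta,\omega_1)$ such that $C_\beta=\bigcup_{\alpha\in J_\beta}P_\alpha$ contains a.e. every $P_\alpha$ with $\alpha\ge\beta$. The $C_\beta$ decrease a.e. Applying (E) to their complements gives $\beta^*$ such that $C_{\beta^*}\subset C_\beta$ a.e. for every $\beta$.

Choose $\beta_1<\beta_2<\cdots$ with the $J_{\beta_m}$ disjoint. Almost every point of the positive set $P_{\beta^*}$ lies in all $C_{\beta_m}$, and hence in infinitely many $P_\alpha$. This is a contradiction. ∎

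**Extension of $T(t)$ to $H_0^u$.** Fix $\omega$ and consider $Q_0:H_t\to H_0$. By Lemma 2 with $\mathcal I_\omega$, the sets $A\in\mathcal F_0$ for which $\vartheta_t^{-1}A$ is null at $\omega$ form a ccc σ-ideal. For $F\in H_0^u$, put $T(t)F(\omega)=T(t)G(\omega)$, where $G\in H_0$ equals $F$ a.e. for this ideal. This is well defined and monotone in $F$. In the linear case it is integration against the completed kernel.

## 4. Proof of Theorem B

By an affine change of values, assume $[a,b]=[0,1]$. Let $p_n$ be the map of Lemma 2 for $Q_n$. Put $\mathcal I_0=\mathcal I$ and $\mathcal I_{n+1}=\mathcal I_n'$. All these ideals are ccc, and $\mathcal I_{n+1}\cap\mathcal F_n=\mathcal I_n$. The words "positive" and "a.e." refer to them.

**Lemma 3.** Let $X_n\in H_n$ be $[0,1]$-valued, with $X_n\le Q_nX_{n+1}$ a.e. for each $n$. Then there is a $[0,1]$-valued martingale $N$ with $N_n\le X_n$ everywhere and $N_0=X_0$ a.e. The same holds with both inequalities reversed.

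*Proof.* Put $Z_n=\{X_n>Q_nX_{n+1}\}$ and
$$Y_n=Z_n\cup\bigcup_{m>n}p_n\cdots p_{m-1}(Z_m)\in\mathcal I_n.$$
Then $p_n(Y_{n+1})\subset Y_n$. So $X_n'=X_n1_{\Omega\setminus Y_n}$ satisfies $X_n'\le Q_nX_{n+1}'$ everywhere.

Put $N_0=X_0'$, and suppose that $N_n\in H_n$ with $0\le N_n\le X'_n$ is given. The function $c\mapsto Q_n(X'_{n+1}\wedge c)(\omega)$ is continuous and nondecreasing on $[0,1]$. It vanishes at $0$ and is at least $N_n(\omega)$ at $1$. Let $c(\omega)$ be the first point at which it equals $N_n(\omega)$. Then
$$\{c\le q\}=\{Q_n(X'_{n+1}\wedge q)\ge N_n\}\in\mathcal F_n\qquad(0\le q\le1).$$
By locality, $N_{n+1}=X'_{n+1}\wedge c$ satisfies $Q_nN_{n+1}=N_n$.

For the reversed statement, conjugate by $G\mapsto1-G$. ∎

Let $\mathcal L$ be the set of $[0,1]$-valued martingales with $\limsup N_n\le F$. Let $\mathcal M$ be the set of those with $\limsup M_n\ge F$. By (E), choose $N^i\in\mathcal L$ and $M^i\in\mathcal M$ such that $\ell=\sup_iN_0^i$ and $m=\inf_iM_0^i$ satisfy
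$$N_0\le\ell\ \text{ a.e. for all }N\in\mathcal L,\qquad M_0\ge m\ \text{ a.e. for all }M\in\mathcal M.\tag{3}$$
Suppose that $\{\ell<m\}$ is positive. Then there are rationals $0<v_0<v'<1$ for which
$$A_0=\{\ell<v_0\}\cap\{m>v'\}$$
is positive. We derive a contradiction.

### The game

The function $F$ is measurable with respect to countably many sets from $\bigcup_n\mathcal F_n$. Hence there are $B_n\in\mathcal F_n$ and a Borel function $f:\{0,1\}^{\mathbb N}\to[0,1]$ with $F=f(1_{B_1},1_{B_2},\dots)$.

Starting from $(A_0,v_0)$, two players move as follows in round $n=0,1,\dots$

- Player I chooses a positive $\mathcal F_n$-set $C_n\subset A_n$ and a finite-valued $h_n\in H_{n+1}$ with $0\le h_n\le1$ and $Q_nh_n\ge v_n$ on $C_n$.
- Player II chooses a positive $\mathcal F_{n+1}$-set $A_{n+1}\subset C_n$ on which $h_n$ and $1_{B_{n+1}}$ are constant. Call these constants $v_{n+1}$ and $z_{n+1}$.

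Legal moves always exist. Player I can play $(A_n,v_n)$, and one of the finitely many joint level sets in $C_n$ is positive.

Player I wins if $\limsup v_n\le f(z_1,z_2,\dots)$. The set $\bigcap_nA_n$ may be empty. If it contains $\omega$, then $f(z)=F(\omega)$.

Martin's theorem ([M1]; [K, Theorem 20.5]) states that a game on a pruned tree over any discrete set of moves is determined if its winning set is Borel. Each $v_n$ and $z_n$ depends on finitely many moves, so the theorem applies.

In both cases below we construct countable sets $W_n$ of positions consistent with the winning strategy. We also construct pairwise disjoint sets $D^w\in\mathcal F_n$, $w\in W_n$. Each $w'\in W_{n+1}$ will extend some $w\in W_n$, with $D^{w'}\subset D^w$. A superscript $w$ denotes the most recent data of the position $w$.

### Case 1: Player I has a winning strategy

Positions in $W_n$ end with I's move in round $n$, and $D^w\subset C^w$. Let $W_0$ consist of I's first move, with $D^w=C^w$.

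For $w\in W_n$, consider all extensions $w'$ by a move of II and the strategy's reply. Every positive $\mathcal F_{n+1}$-subset of $C^w$ contains a legal move of II, and hence contains some $C^{w'}$. By (E), countably many $C^{w'}$ therefore cover $C^w$ a.e. Put these positions in $W_{n+1}$, and obtain the $D^{w'}$ by making the sets $D^w\cap C^{w'}$ disjoint.

Define $X_n=v^w$ on $D^w$ for $w\in W_n$, and $X_n=0$ elsewhere. For $w\in W_n$ we have $X_{n+1}=h^w$ on $D^w\setminus Z$ for some $Z\in\mathcal I_{n+1}$. On $D^w\setminus p_n(Z)$, locality gives
$$Q_nX_{n+1}=Q_nh^w\ge v^w.$$
Thus $X_n\le Q_nX_{n+1}$ a.e.

If $\omega$ lies in some $D^w$ at every level, these positions form a play won by I, so $\limsup X_n(\omega)\le F(\omega)$. Otherwise $X_n(\omega)=0$ eventually, and the same inequality holds.

Lemma 3 gives $N\in\mathcal L$ with $N_0=v_0>\ell$ on a positive subset of $A_0$. This contradicts (3).

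### Case 2: Player II has a winning strategy

Let $w$ be a position consistent with the strategy, with I to move in round $n$. Consider all extensions $w'$ by a move of I and the strategy's reply. We always have $v^{w'}>0$, since otherwise I could win by playing $h=0$ from then on.

Put $u_{w'}=v^{w'}$ on $A^{w'}$ and $u_{w'}=1$ elsewhere. By (E), choose countably many extensions $w_j$ such that $u=\inf_ju_{w_j}$ satisfies $u\le u_{w'}$ a.e. for every $w'$. We claim that
$$Q_nu\le v^w\quad\text{a.e. on }A^w.\tag{4}$$

The finite-valued functions $u^{(k)}=(\lceil ku\rceil-1)^+/k$ converge uniformly to $u$, and $u^{(k)}<u$ wherever $u^{(k)}>0$. If (4) fails, there are $k$ and a positive $\mathcal F_n$-set $C\subset A^w$ on which $Q_nu^{(k)}\ge v^w$. Then $(C,u^{(k)})$ is a legal move. The strategy's reply gives an extension $w'$ with
$$0<v^{w'}=u^{(k)}<u\quad\text{on the positive set }A^{w'}.$$
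This contradicts the choice of $u$ and proves (4).

We now construct $W_n$, sets $D^w\subset A^w$ and functions $X_n\in H_n$ with
$$v^w<X_n\le1\ \text{ on }D^w,\qquad X_n=1\ \text{ off }\bigcup_{w\in W_n}D^w.\tag{5}$$
Start with the initial position, $D^w=A_0$, and $X_0=v'$ on $A_0$.

Given $w\in W_n$, take $u$ and $w_j$ as above. By (4), (5) and continuity, for a.e. $\omega\in D^w$ there is $k\ge1$ with
$$Q_n\big((u+1/k)\wedge1\big)(\omega)\le X_n(\omega).$$
Let $k(\omega)$ be the least such $k$, or $1$ if there is none. This function is $\mathcal F_n$-measurable. Put
$$X_{n+1}(\omega)=\big(u(\omega)+1/k(\omega)\big)\wedge1\quad\text{on }D^w,$$
and $X_{n+1}=1$ off $\bigcup_{w\in W_n}D^w$. By locality, $Q_nX_{n+1}\le X_n$ a.e.

Put the $w_j$ in $W_{n+1}$. Obtain the $D^{w_j}$ by making the sets $D^w\cap A^{w_j}\cap\{v^{w_j}<X_{n+1}\}$ disjoint. They cover $D^w\cap\{X_{n+1}<1\}$, because $u<X_{n+1}<1$ there. So (5) persists.

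If $\omega$ lies in some $D^w$ at every level, these positions form a play won by II. Then $\limsup X_n(\omega)\ge\limsup v_n>F(\omega)$. Otherwise $X_n(\omega)=1$ eventually.

Lemma 3 gives $M\in\mathcal M$ with $M_0=v'<m$ a.e. on $A_0$. This contradicts (3), and Theorem B is proved. ∎

Theorem B also gives a version of the value theorem of [M2, MS] for uncountable state spaces and measurable, countably additive strategies.

**Corollary 4.** Consider a two-person zero-sum stochastic game with a standard Borel state space, finite action sets, a Borel transition kernel $q$, and a bounded Borel payoff $F$ on infinite plays. It has a value in Borel behavioural strategies. The value is a universally measurable function of the initial state.

*Proof.* Let $\mathcal F_n$ describe the history up to the $n$-th state. Let $Q_nh$ be the value of the matrix game $(\alpha,\beta)\mapsto\int h(\cdot,\alpha,\beta,x)\,q(dx\mid\cdot,\alpha,\beta)$. Theorem B applies.

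A Borel selection of the maximizer's optimal mixed actions makes $N^i$ a bounded submartingale against every opposing strategy. Likewise the minimizer can make $M^i$ a bounded supermartingale. By martingale convergence, these strategies guarantee $N_0^i$ and $M_0^i$ respectively. So the lower and upper values lie between $\sup_iN_0^i$ and $\inf_iM_0^i$.

Taking $\mathcal I=\mathcal I_\omega$ gives the value. Taking the null ideal of any initial law gives its universal measurability. ∎

## 5. Proof of Theorem A(2)–(4)

### Part 2

With $N,M$ ranging over martingales, define
$$\underline{\mathbb E}F=\sup\{N_0:\liminf N_{s_n}\le F\text{ for some }s_n\to\infty\},$$
$$\overline{\mathbb E}F=\inf\{M_0:\limsup M_{t_n}\ge F\text{ for some }t_n\to\infty\}.$$
Theorem B with the ideals $\mathcal I_\omega$ gives, everywhere,
$$\overline{\mathbb E}F\le\sup\{N_0:\limsup N_n\le F\}\le\underline{\mathbb E}F.\tag{6}$$
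Applied to $-F$ and the maps $G\mapsto-Q_n(-G)$, it gives
$$\overline{\mathbb E}F\le\inf\{M_0:\liminf M_n\ge F\}\le\underline{\mathbb E}F.\tag{7}$$
In the middle terms, the martingales may be restricted to those with values in $[\inf F,\sup F]$.

Every regular $\mathbb E$ satisfies $\underline{\mathbb E}\le\mathbb E\le\overline{\mathbb E}$, so (6) proves uniqueness. Its existence implies (MP) by monotonicity.

Conversely, assume (MP). Then $\underline{\mathbb E}\le\overline{\mathbb E}$, so all terms in (6) and (7) agree. Call their common value $\mathbb EF$. It is monotone in $F$ and satisfies (1).

*Regularity.* If $F=\liminf M_{t_n}$ or $F=\limsup M_{t_n}$, then $M$ is admissible for both $\underline{\mathbb E}F$ and $\overline{\mathbb E}F$. Hence $\mathbb EF=M_0$.

*Representation.* For $G\in H_t$, the martingale $(Q_sG)_s$ is eventually equal to $G$. So $\mathbb EG=Q_0G$, and $\mathbb E\Theta_t=T(t)$ on $H_0$.

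*Locality.* Let $F=F'$ on $[\omega]_0$, and let $N$ be admissible for $\underline{\mathbb E}F$. Replace $N$ by the constant $\inf F'$ off $[\omega]_0$. The result is a martingale admissible for $\underline{\mathbb E}F'$. By symmetry, $\mathbb EF(\omega)=\mathbb EF'(\omega)$.

*Measurability.* For any ccc σ-ideal, the martingales of Theorem B satisfy $\sup_iN_0^i\le\mathbb EF\le\inf_iM_0^i$. The outer functions lie in $H_0$ and agree a.e. Hence $\mathbb EF\in H_0^u$.

*Homogeneity.* Let $N$ be admissible for $\underline{\mathbb E}\Theta_tF$. Then $N'_s=\Theta_{-t}N_{s+t}$ is a martingale admissible for $\underline{\mathbb E}F$. Therefore
$$N_0=Q_0N_t=T(t)N_0'\le T(t)\mathbb EF.$$
This gives $\mathbb E\Theta_tF\le T(t)\mathbb EF$. The same argument with $\overline{\mathbb E}$ gives the reverse inequality. ∎

### Part 3

We use a pathwise form of Doob's crossing argument. Suppose that $N,M$ satisfy the hypothesis of (MP), but $N_0(\omega_0)>M_0(\omega_0)+2\delta$ for some $\omega_0$ and $\delta>0$.

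Merge the two sequences of times into $0=r_0<r_1<\cdots\to\infty$. Write $N_k,M_k,Q_k$ for the objects at time $r_k$. Take $\psi$ from (J) with $r$ a bound for $|N|$, and put $L=\max\psi-\min\psi$.

List the pairs of rationals $\alpha_i<\beta_i$. Define $\eta^i_k$ to be $1$ if $\psi(N_k)>\beta_i$, to be $0$ if $\psi(N_k)<\alpha_i$, and to be $\eta_{k-1}^i$ otherwise, with $\eta^i_{-1}=0$. Then
$$\Gamma_k^i:=\sum_{j<k}\eta_j^i\big(\psi(N_{j+1})-\psi(N_j)\big)\le L-(\beta_i-\alpha_i)d_k^i,\tag{8}$$
where $d_k^i$ counts the downcrossings of $\psi(N)$ from above $\beta_i$ to below $\alpha_i$ completed by step $k$.

Choose $\varepsilon_i>0$ with $\sum_i\varepsilon_i\le\min(1,\delta/L)$. Put
$$\eta_k=\sum_i\varepsilon_i\eta^i_k\in[0,1],\qquad X_k=N_k+\sum_i\varepsilon_i\Gamma_k^i\in H_{r_k}.$$
We have
$$X_{k+1}=N_{k+1}+\eta_k\psi(N_{k+1})+\big[X_k-N_k-\eta_k\psi(N_k)\big].$$
Both $\eta_k$ and the bracket are constant on each atom at time $r_k$. So locality, cash-additivity and (J) give $Q_kX_{k+1}\ge X_k$.

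Suppose $X_k>M_k+2\delta$ at $\omega_k$. Then $X_{k+1}>M_{k+1}+2\delta$ at some $\omega_{k+1}\in[\omega_k]_{r_k}$, since otherwise applying $Q_k$ gives a contradiction. By induction and (G), there is one path $\omega$ with
$$X_k(\omega)>M_k(\omega)+2\delta\quad\text{for all }k.$$

In particular $X_k(\omega)$ is bounded below. By (8), each $d_k^i(\omega)$ is bounded in $k$. Thus $\psi(N_k(\omega))$ converges, and so does $N_k(\omega)$, because $\psi$ is a continuous injection of a compact interval.

Finally, (8) gives $X_k\le N_k+\delta$. Hence $\lim_kN_k(\omega)\ge\limsup_kM_k(\omega)+\delta$. This contradicts the hypothesis of (MP).

For the last assertion, take $\psi(y)=y$ in the convex and positively homogeneous cases, and $\psi(y)=-y$ in the concave case. Lemma 1 supplies cash-additivity in the convex and concave cases. ∎

### Part 4

For linear $T$, the martingales form a vector space. The two formulas in (1) show that $\mathbb E$ is superadditive and subadditive. Being additive and monotone, it is linear.

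Let $A=\bigcup_{k\ge1}A_k$ with $A_k$ Borel, and fix $\omega$ and $\varepsilon>0$. By (1), choose martingales $M^k\ge0$ with
$$\liminf_nM_n^k\ge1_{A_k},\qquad M_0^k(\omega)\le\mathbb E1_{A_k}(\omega)+\varepsilon2^{-k}.$$
Then $X_n=1\wedge\sum_kM^k_n$ satisfies $Q_nX_{n+1}\le X_n$ and $\liminf X_n\ge1_A$. Lemma 3 with $\mathcal I_\omega$ gives
$$\mathbb E1_A(\omega)\le X_0(\omega)\le\sum_k\mathbb E1_{A_k}(\omega)+\varepsilon.$$
So $A\mapsto\mathbb E1_A(\omega)$ is a probability measure. On $\bigcup_t\mathcal F_t$ it is determined by $T$ and is $\mathcal F_0$-measurable in $\omega$. The monotone class theorem gives measurability for all Borel $A$, and uniqueness of the kernel. ∎

## 6. Proof of Theorem C

### Part 1

The concave case reduces to the convex case by a change of sign. So assume that $T$ is convex or positively homogeneous, and call this property its *shape*. The maps $m_t$ are sublinear and monotone, and $m_sm_t=m_{s+t}$.

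Let $\mathfrak S$ be the set of families $S(t):\hat H_0\to\hat H_0$ that extend $T$, satisfy (2), have the shape of $T$, and satisfy $S(s)S(t)\le S(s+t)$. It contains
$$S(t)F=\inf_{G\in\mathcal D}\big(T(t)G+m_t(F-G)\big).$$
Indeed, (2) shows that this lies between $-m_t(-F)$ and $m_tF$ and extends $T$. Sublinearity of $m_t$ gives (2) and the shape. For each $G\in\mathcal D$,
$$S(s)S(t)F\le T(s)T(t)G+m_s\big(S(t)F-T(t)G\big)\le T(s+t)G+m_{s+t}(F-G).$$

The set $\mathfrak S$ is closed under pointwise infima of chains. By Zorn's lemma it has a minimal element $S$.

For a partition of $[0,t]$ into intervals of successive lengths $d_1,\dots,d_k$, consider $S(d_1)\cdots S(d_k)$. These products extend $T(t)$, satisfy (2), have the required shape, and decrease under refinement. Their infima $S'(t)$ form an element of $\mathfrak S$, because the partitions of $[0,s+t]$ containing $s$ are cofinal.

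Minimality gives $S'=S$. Hence $S(s+t)\le S(s)S(t)$, and $\hat T=S$ is a semigroup.

Now fix any extension $\hat T$ as in the theorem. By (2) it is monotone, evolutionary, cash-additive and a contraction for the supremum norm. Repeat Section 4 with $\hat H_n$ in place of $H_n$ and with $\mathcal I_n=\{\emptyset\}$. Only the following points change.

- Lemma 2 is not needed, and the sets $Y_n$ in Lemma 3 are empty.
- Countable subfamilies served only to keep unions, suprema and infima measurable. This is now automatic. Use the whole family in place of (E), and make sets disjoint along a well-ordering.
- The remaining uses of continuity concern uniformly convergent sequences, so contractivity suffices.

Each $F\in\hat H$ is still measurable with respect to countably many finite-horizon sets, so the game is still Borel. We obtain (6) and (7) everywhere. The proofs of Theorem A(2) and A(3) then apply, with the measurability step omitted. ∎

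### Part 2

Write "u.s.a." for bounded upper semianalytic. We use the following properties from [CK, Section 2].

- $\mathcal E_t=\Theta_t\mathcal E_0\Theta_{-t}$ maps u.s.a. functions to u.s.a. functions in $\hat H_t$, and $\mathcal E_s\mathcal E_t=\mathcal E_s$ for $s\le t$.
- $\mathcal E_t$ is continuous along bounded increasing sequences, and along bounded decreasing sequences of continuous functions.
- $\mathcal E_t0=0$ and $\mathcal E_tF(\omega)=\sup_P\big(\int F\,dP-\alpha(t,\omega,P)\big)$, over probability measures carried by $[\omega]_t$.

By cash-additivity it suffices to treat Borel $F$ with values in an interval $[0,r]$.

If $G$ is bounded and upper semicontinuous, the martingale $\mathcal E_tG$ satisfies $\limsup_n\mathcal E_nG\le G$. Regularity gives $\mathcal E_0G\le\mathbb EG$. The dual formula and Lusin's theorem then give $\mathcal E_0F\le\mathbb EF$.

For the converse, define for $h\in\hat H_{n+1}$
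$$R_nh=\inf\{\mathcal E_ng:\ h\le g\in\hat H_{n+1},\ g\text{ u.s.a.}\}\ge Q_nh.$$
This map is monotone, convex, local and cash-additive. It is continuous along bounded increasing sequences: at a fixed $\omega$, choose uniformly bounded, nearly optimal majorants $g_k$ and pass to $\inf_{j\ge k}g_j$.

For arbitrary $F:\Omega\to[0,r]$, call a $[0,r]$-valued sequence $X_n\in\hat H_n$ *admissible* if $R_nX_{n+1}\le X_n$ and $\limsup X_n\ge F$. Let $U_nF$ be the infimum of $X_n$ over admissible $X$. Lemma 3 gives $\mathbb EF\le U_0F$ for Borel $F$. Taking $X_n=\mathcal E_nG$ gives $U_0G\le\mathcal E_0G$ for continuous $G$.

*Claim: if $F_k\uparrow F$, then $U_0F_k\uparrow U_0F$.* The sequences $V_n^k=U_nF_k$ and $V_n=\sup_kV^k_n$ are $R$-supermartingales. Fix $k$ and rationals $\alpha<\beta$, and define a process $\Gamma$ starting at $0$ as follows.

Wait until $V^k<\alpha$. Depending on the current atom, choose $X$ admissible for $F_k$ whose current value is below $\alpha$. Add the increments of $X$ until $X>\beta$, and repeat.

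Then $\Gamma\ge-r$ is an $R$-supermartingale with increments bounded by $r$. It tends to $\infty$ wherever $\limsup_nV_n^k<\alpha<\beta<F_k$. List these processes as $\Gamma^i$, $i\geq 1$. By convexity, for $0<\varepsilon<1$ the process
$$r\wedge\Big((1-\varepsilon)V+\varepsilon\sum_i2^{-i}\Gamma^i+2\varepsilon r\Big)$$
is an $R$-supermartingale. It dominates $V$ and tends to $r$ wherever $\limsup V_n<F$. So it is admissible for $F$, and $U_0F\le V_0+2\varepsilon r$. This proves the claim.

Fix $\omega$. For $A\subset\Omega\times[0,r]$, let $G_A(\omega')=\sup\{y:(\omega',y)\in A\}$, with $\sup\emptyset=0$. Put $c(A)=U_0G_A(\omega)$. This set function is monotone and continuous along increasing sequences.

For compact $K$, the function $G_K$ is upper semicontinuous. Take continuous $G_j\downarrow G_K$. The open sets $\{y<G_j+1/j\}$ contain $K$, and their $c$-values are at most $\mathcal E_0G_j(\omega)+1/j$. Since also $\mathcal E_0G_K\le\mathbb EG_K\le U_0G_K$, we get
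$$c(K)=\mathcal E_0G_K(\omega)=\inf\{c(O):O\supset K\text{ open}\}.$$

Thus $c$ is a capacity. By Choquet's theorem [K, Theorem 30.13], its value on a Borel set is the supremum of its values on compact subsets. Applied to the subgraph of a Borel $F$, this gives $\mathbb EF\le U_0F\le\mathcal E_0F$. ∎

## 7. Examples and sharpness

**Example 1 (nonconvex BSDEs).** Let $\Omega=C(\mathbb R;\mathbb R^d)$. Let $g:\mathbb R^d\to\mathbb R$ be Lipschitz and $C^2$ near $0$, with $g(0)=0$. Let $\omega\oplus B$ be the past of $\omega$ continued by a Brownian motion $B$. Put $T(t)F(\omega)=Y_0$, where
$$Y_s=F\big(\vartheta_t(\omega\oplus B)\big)+\int_s^tg(Z_u)\,du-\int_s^tZ_u\,dB_u.$$
The comparison, $L^2$-stability and flow properties of Lipschitz BSDEs [EPQ] make $T$ a cash-additive evolutionary monotone semigroup.

There is $\gamma>0$ with
$$\lambda g(z)-g(\lambda z)\le\tfrac\gamma2(\lambda-1)|z|^2\qquad(1\le\lambda\le2).$$
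For small $z$ this follows from convexity of $g+C|\cdot|^2$ near $0$, for large $C$. For other $z$ it follows from the bound $2\operatorname{Lip}(g)(\lambda-1)|z|$ on the left side.

For $\|F\|_\infty\le r$, take $\psi(y)=\gamma^{-1}e^{\gamma(y-r)}$ and $\chi=\mathrm{id}+\varepsilon\psi$. Then $\lambda=\chi'(Y)\in[1,2]$ and $\chi''(Y)=\gamma(\lambda-1)$. By Itô's formula, $\chi(Y)$ has diffusion coefficient $\lambda Z$ and drift at least $-g(\lambda Z)$. Comparison gives $\chi(Y_0)\le T(t)\chi(F)(\omega)$, which is (J).

So every such $g$-expectation has a unique regular extension to all bounded Borel functions of the infinite path, without discounting.

**Tree semigroups.** For Examples 2–4, let $\mathsf X$ be the rooted binary tree with edges of length one, and $\Omega=C(\mathbb R;\mathsf X)$. Attach to each vertex a continuous nondecreasing $\phi:\mathbb R^2\to\mathbb R$ with $\phi(c,c)=c$.

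Continue the past of $\omega$ away from the root at unit speed. There are finitely many such continuations up to time $t$. Define $T(t)F(\omega)$ from their values under $\Theta_tF$ by backward induction, applying $\phi$ to the left and right values at each vertex. This is an evolutionary monotone semigroup. Below, $\omega(0)$ is the root.

**Example 2 (monotone continuity is impossible).** Take $\phi=\max$ at even depths and $\phi=\min$ at odd depths. Theorem A(3) applies.

Let $A_n$ be the event that the path follows a ray from the root during $[0,2n+1]$ and that its first right turn at an even depth occurs at depth $2n$. These events are disjoint, and $Q_01_{A_n}(\omega)=1$. So every monotone operator representing $T$ assigns the value $1$ to the sets $\bigcup_{m\ge n}A_m\downarrow\emptyset$. No such operator is continuous from above. Odd depths and complements exclude continuity from below.

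In this example, (1) implies Borel determinacy for binary games. Given a Borel set $A$ of rays, (1) supplies either $N$ with $N_0(\omega)>0$ and $\limsup N_n\le1_A$, or $M$ with $M_0(\omega)<1$ and $\liminf M_n\ge1_A$. In the first case the first player wins by maximizing $N$. In the second case the second player wins by minimizing $M$. Thus Borel determinacy is part of the content of Theorem A.

**Example 3 (the regular operator need not have Borel values).** Take $\phi=\max$ everywhere. A martingale is nonincreasing along every ray and constant along some ray. By (1), $\mathbb EF(\omega)=\sup_\rho F(\omega\oplus\rho)$, over all rays $\rho$. Take $F$ to be the indicator of a Borel set of pairs (past, ray) with non-Borel projection onto the pasts.

**Example 4 (condition (J) cannot simply be dropped).** Take $\phi(a,b)=\operatorname{median}(a-1,b,a+1)$ everywhere. Then $T$ is cash-additive.

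For $c\in\{0,1\}$, label the vertex at depth $n$ on the leftmost ray by $c+1$ if $n$ is even and by $c$ if $n$ is odd. Label its entire right subtree by $3(-1)^n$. Since $\phi(c,3)=c+1$ and $\phi(c+1,-3)=c$, these labels define a martingale $M^c$. Here $M^c_n=0$ on paths that do not follow a ray from the root during $[0,n]$.

We have $\liminf M_n^1=\limsup M_n^0$ everywhere, but $M_0^1(\omega)=2>1=M_0^0(\omega)$. So (MP) fails and no regular operator exists.

**Example 5 (condition (G) cannot be dropped).** Let $\Omega$ consist of the continuous real paths with a finite limit at $+\infty$. Use the metric $\sum_n2^{-n}\big(1\wedge\sup_{t\ge-n}|\omega(t)-\omega'(t)|\big)$ and the usual stopping map. This is a path space in the sense of [DKK].

Motion to the right at unit speed defines a linear evolutionary semigroup. A kernel representing it would give probability one at $\omega$ to each event $\{\omega':\omega'(n)=\omega(0)+n\}$. These events have empty intersection in $\Omega$. So [DKK, Theorem 4.5] needs a hypothesis such as (G) on abstract path spaces. Its applications to continuous and càdlàg paths are unaffected.

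## References

- [CK] D. Criens, M. Kupper, *Representation theorems for convex expectations and semigroups on path space*, arXiv:2503.10572.
- [DKK] R. Denk, M. Kunze, M. Kupper, *Evolutionary semigroups on path spaces*, arXiv:2403.13386.
- [DKK2] R. Denk, M. Kunze, M. Kupper, *Martingales and path-dependent PDEs via evolutionary semigroups*, arXiv:2507.01845.
- [DKN] R. Denk, M. Kupper, M. Nendel, *Kolmogorov-type and general extension results for nonlinear expectations*, Banach J. Math. Anal. 12 (2018).
- [EPQ] N. El Karoui, S. Peng, M. C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance 7 (1997), 1–71.
- [FS] J. Flesch, E. Solan, *Stochastic games with general payoff functions*, Math. Oper. Res., doi:10.1287/moor.2023.1385.
- [K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [M1] D. A. Martin, *Borel determinacy*, Ann. of Math. 102 (1975), 363–371.
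- [M2] D. A. Martin, *The determinacy of Blackwell games*, J. Symbolic Logic 63 (1998), 1565–1581.
- [MS] A. Maitra, W. Sudderth, *Finitely additive stochastic games with Borel measurable payoffs*, Internat. J. Game Theory 27 (1998), 257–267.
- [P] S. Peng, *Nonlinear expectations and nonlinear Markov chains*, Chinese Ann. Math. Ser. B 26 (2005), 159–184.
- [SV] G. Shafer, V. Vovk, *Game-Theoretic Foundations for Probability and Finance*, Wiley, 2019.
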